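# Error-in-operator model beyond the critical dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a linear inverse problem in which both the image and the operator are observed in Gaussian noise. The known theory requires the operator noise to be negligible in a suitable sense. Here it may be as large as the operator itself, and the spectrum of the operator is arbitrary. We prove two results. First, if the singular vectors of the operator are random, the model is equivalent, at the leading order of relative entropy, to a linear model with a *known* operator and coloured Gaussian noise. Both are computed from the noisy operator alone, and the equivalence holds for every signal, sparse or otherwise. Second, for a deterministic operator and signal, one explicit estimator attains, up to a vanishing remainder, the minimax risk of an oracle who knows the pair up to rotations. We compute this risk and the optimal regularization, which in general is not of Tikhonov type. Both results follow from an approximate symmetry of the likelihood.

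*AMS 2010 Subject Classification:* Primary 62C20. Secondary 62J07, 60B20.

## 1 Introduction

Let $A$ be an unknown linear operator from $\mathbb R^p$ to $\mathbb R^q$. A signal $\theta\in\mathbb R^p$ is to be recovered from the observations
$$\hat A=A+n^{-1/2}W,\qquad Z=A\theta+\sigma n^{-1/2}\xi .\tag{1.1}$$
The entries of $W$ and $\xi$ are independent standard normal, and $n\ge\max(p,q)$. Any two known noise levels can be brought to this form by rescaling, and $\sigma$ is their ratio.

Efromovich and Koltchinskii (2001), Hoffmann and Reiss (2008) and Trabs (2018) derived rates for such problems, using a known basis adapted to the operator. Spokoiny (2025) treats $A$ as a nuisance parameter and shows that a penalized likelihood estimator behaves as if $A$ were known; see also Noskov et al. (2025). This requires a *critical dimension* condition. Without an operator penalty, it reads $pq\ll n\lambda_{\min}(A^\top A)$. That paper also finds that the choice between a ridge penalty and a spectral cut-off depends on the unknown regularity of $A$ and $\theta$, and it leaves data-driven tuning open.

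We consider the regime in which $A$ is comparable with its noise, so that this condition fails. Two questions arise. Can the problem still be reduced to one with a known operator? What is the best regularization, and can any other method beat it?

Random matrix theory gives partial answers. Optimal shrinkage for estimating a matrix was found by Ledoit and Péché (2011), Bun et al. (2016) and, for rectangular matrices, Troiani et al. (2022). Closest to our problem, Lolas and Ying (2021) optimize over spectral functions of a noisy symmetric matrix, with an application to linear systems. For regression with an exactly observed design, Dicker (2016) proved minimaxity of ridge regression in the isotropic case. Lecoiu et al. (2026), Lu et al. (2026) and Stark et al. (2026) study optimality within the class of spectral filters.

In matrix denoising, rotation invariance forces the Bayes estimator to be spectral. This argument fails in (1.1). The only rotations that preserve a generic square $\hat A$ change the signs of its singular vectors, so an equivariant estimator may depend on $Z$ in a highly nonlinear way.

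**Example: Errors-in-variables regression.** Here $A$ is a design matrix measured with error. For sparse $\theta$, rates were obtained by Rosenbaum and Tsybakov (2010) and Loh and Wainwright (2012). If $A$ has i.i.d. Gaussian entries, conditioning on $\hat A$ gives an exact reduction to a known design; cf. Krzakala et al. (2013). For a general spectrum, the law of $A$ given $\hat A$ is not Gaussian.

**Example: Instrumental variable regression.** Take $q$ orthonormal instruments, $p$ endogenous regressors, and a Gaussian reduced form with known covariance and white first-stage errors. The reduced-form estimates satisfy (1.1) with correlated $W$ and $\xi$. Replacing $Z$ by $Z-\hat A\gamma$ and $\theta$ by $\theta-\gamma$, for a known vector $\gamma$, removes the correlation. Our regime is that of many weak instruments and many regressors.

**Contribution of this paper.** Theorem 2.1 answers the first question. For any spectrum and random singular vectors, the law of $Z$ given $\hat A$ is within relative entropy $o(n)$ of an explicit Gaussian linear model. This transfers Lipschitz procedures, mutual information and Bayes risks from known-operator problems, under any prior on $\theta$.

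Theorem 2.2 answers the second question. It gives one estimator that competes with all estimators at every pair $(A,\theta)$. The operator may be singular, and the signal may be concentrated on a few singular vectors. Proposition 3.1 gives the exact limiting risk. To our knowledge, neither an exact minimax risk nor such a reduction was known in this regime for a general spectrum.

The resolvent identities we use are of a known type (Hachem et al., 2013). So is the use of Stein's formula to estimate oracle shrinkage (Benaych-Georges et al., 2023). The main new tool is Proposition B.2: rotating singular vectors inside narrow spectral windows costs only $o(n)$ in relative entropy.

**Outlook.** The noise is Gaussian, with known levels. The remainders are polynomial in $n$, but their exponents are very small and have not been optimized. The theorems should therefore be read as uniform asymptotic statements. Prior knowledge of the singular vectors of $A$ is not covered.

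**Organization of the paper.** Section 2 states the main results, and Section 3 computes the risk and the optimal filter. Appendices A and B contain the tools. Appendices C and D prove the two theorems.

## 2 Theoretical study beyond the critical dimension

### 2.1 Main definitions and model conditions

Let $\hat A=\sum_i\hat s_i\hat u_i\hat v_i^\top$ be the singular value decomposition. Complete $(\hat u_i)$ and $(\hat v_i)$ to orthonormal bases, giving the added vectors the singular value zero. For $\operatorname{Im}\zeta>0$, set
$$\hat H=\begin{pmatrix}0&\hat A\\ \hat A^\top&0\end{pmatrix},\qquad G(\zeta)=(\zeta-\hat H)^{-1}=\begin{pmatrix}G_{11}&G_{12}\\G_{21}&G_{22}\end{pmatrix},$$
and define $H$ from $A$ in the same way. The basic observable functions are
$$g_1=n^{-1}\operatorname{tr}G_{11},\qquad g_2=n^{-1}\operatorname{tr}G_{22},\qquad \omega_1=\zeta-g_2,\qquad\omega_2=\zeta-g_1 .$$
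They satisfy
$$\operatorname{Im}\omega_i\ge\operatorname{Im}\zeta,\qquad \omega_1-\omega_2=\frac{q-p}{n\zeta}.\tag{2.1}$$
For a bandwidth $\eta$, write $\varphi_\eta(x)=\eta/\{\pi(x^2+\eta^2)\}$. For a function $T$ on the upper half-plane, write
$$[T](x)=-\pi^{-1}\operatorname{Im}T(x+i\eta).$$

The letter $C$ denotes absolute constants, and $c_0=1/5000$. Our only standing condition is the following.

**$(\boldsymbol\tau)$** *For some $\tau\in[n^{-c_0},1/2]$ and $K=1/\tau$,*
$$\|A\|\le K,\qquad \tau\le\sigma\le K,\qquad\|\theta\|\le1,\qquad n^{-1/10}\le\eta\le\tau^{500}.$$

The bandwidth $\eta=n^{-1/10}$ is always admissible. No lower bound on the singular values of $A$ is imposed. The event $\mathcal G=\{\|\hat A\|\le3K\}$ has probability at least $1-e^{-n/2}$.

### 2.2 Reduction to a known operator

Put $h=\tau^{300}$, and let $u$ be an auxiliary uniform variable on $[0,1]$, included in the data. For a base point $y>0$ and $x_0=y+hu$, define the windows
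$$I_0=[0,x_0],\qquad I_j=(x_0+(j-1)h,\;x_0+jh],\quad j\ge1.\tag{2.2}$$
The columns of $\hat U_j$ and $\hat V_j$ are the left and right singular vectors with singular values in $I_j$. Let $q_j$ be the number of columns of $\hat U_j$.

In this subsection $y=h$. With $\mathcal C_0=(n/p)\,\omega_2g_2-1$, put
$$c_j=2\int_{I_j}[\mathcal C_0],\qquad b_j=2\int_{I_j}[\omega_2\mathcal C_0].$$
For nonempty windows, define $d_j$ and $\kappa_j$ as follows:

- $d_0=0$, and $d_j=pc_j/q_j$ clipped to $[-K,K]$ for $j\ge1$;
- $\kappa_j=nb_j/q_j-nd_j^2/p$ clipped to $[0,K^3]$.

On $\mathcal G$, set
$$\bar A=\sum_{j\ge1}d_j\hat U_j\hat V_j^\top,\qquad S=\sum_{j\ge0}\kappa_j\hat U_j\hat U_j^\top,$$
and set both to zero off $\mathcal G$. In the *reduced model*, one observes $\hat A$, $u$ and
$$Z'=\bar A\theta+n^{-1/2}\bigl(\sigma^2I+\|\theta\|^2S\bigr)^{1/2}\xi .\tag{2.3}$$
This is a linear model with a known operator.

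**Theorem 2.1.** *Assume $(\tau)$ and $p\ge\tau n$. Let $A=UA_0V^\top$, where $A_0$ is any matrix and $U,V$ are independent Haar orthogonal matrices. Then the following statements hold.*

1. *Gaussian approximation: for every $\|\theta\|\le1$,*
$$\mathbb E\,\mathrm{KL}\bigl(\operatorname{Law}(Z\mid\hat A,u)\,\big\|\,\operatorname{Law}(Z'\mid\hat A,u)\bigr)\le C\tau^{20}n .$$
2. *Transfer of procedures: if an estimator takes values in the unit ball and is $K$-Lipschitz in $Z$, its quadratic risks in (1.1) and (2.3) differ by at most $C\tau$.*
3. *Information and Bayes risk: let $\theta$ have any prior on the unit ball, independent of $A$. Add to both models the observation $Y_t=\sqrt t\,\theta+n^{-1/2}\xi'$, with an independent standard normal $\xi'$. Let $I(t),I'(t)$ be the mutual informations between $\theta$ and the data, and $m(t),m'(t)$ the Bayes risks. For all $t\ge0$,*
$$|I(t)-I'(t)|\le C\tau^5n,\qquad m(t+\tau^2)\le m'(t)+C\tau,\qquad m'(t+\tau^2)\le m(t)+C\tau .$$

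The natural scale here is $n$. For example, if $A=0$, the plug-in model $N(\hat A\theta,\sigma^2I/n)$ is at divergence $q\|\theta\|^2/(2\sigma^2)$ from the truth. Item 3 compares Bayes risks up to extra side information whose signal-to-noise ratio per coordinate is at most $\tau$. The matrices $\bar A$ and $S$ do not use $A_0$, so the reduction adapts to the unknown spectrum.

### 2.3 Loss and risk of estimation

Now let $A$ and $\theta$ be deterministic. Consider an oracle who knows the orbit
$$\mathcal O(A,\theta)=\{(UAV^\top,V\theta):U\in O(q),\,V\in O(p)\}.$$
The oracle's minimax risk, over all estimators, is
$$\mathcal R(A,\theta)=\inf_{\tilde\theta}\ \sup_{(A',\theta')\in\mathcal O(A,\theta)}\mathbb E_{A',\theta'}\|\tilde\theta-\theta'\|^2 .$$
This oracle knows the singular values $s_i$ of $A$. With right singular vectors $v_i$, it also knows the measure
$$\nu=\sum_{i\le p}\langle\theta,v_i\rangle^2\delta_{s_i},$$
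which describes the smoothness of $\theta$ relative to $A$. An equivariant estimator has constant risk on the orbit, so its risk is at least $\mathcal R(A,\theta)$. This applies to ridge regression, spectral cut-off and total least squares, even with oracle tuning.

Put $\mathbf z=(Z,0)$ and $\mathbf t=(0,\theta)$ in $\mathbb R^{q+p}$, and define
$$\mathcal B=\mathbf z^\top G\mathbf z,\qquad\mathcal C=\mathbf t^\top G\mathbf z,\qquad\hat{\mathcal C}=\frac{\mathcal B-\sigma^2g_1}{\omega_2}.$$
Write $b=[\mathcal B]$, $c=[\mathcal C]$ and $\hat c=[\hat{\mathcal C}]$. The function $b$ is even and nonnegative, while $c$ and $\hat c$ are odd. Both $b$ and $\hat c$ are observable. The estimator is
$$\hat\theta=\sum_{\hat s_i>0}(\hat f*\varphi_\eta)(\hat s_i)\,\langle Z,\hat u_i\rangle\,\hat v_i,\qquad\hat f(x)=\frac{\hat c(x)}{b(x)+\eta}\,\mathbf 1\{|x|\le1/\eta\}.$$
With $\eta=n^{-1/10}$, it uses only $\hat A$, $Z$, $\sigma$ and $n$. Define also
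$$Q=\int_{|x|\le1/\eta}\frac{c^2}{b+\eta},\qquad\hat Q=\int_{|x|\le1/\eta}\frac{\hat c^{\,2}}{b+\eta}.$$

**Theorem 2.2.** *Assume $(\tau)$ and put $\varepsilon=\tau+\nu((0,\tau])$. Then the following statements hold.*

1. *Risk bound:*
$$\mathcal R(A,\theta)\le\mathbb E\|\hat\theta-\theta\|^2\le\mathcal R(A,\theta)+C\varepsilon .$$
2. *Loss estimation:*
$$\mathbb E\,\Bigl|\|\hat\theta-\theta\|^2-\bigl(\|\theta\|^2-\hat Q\bigr)\Bigr|\le C\varepsilon .$$
3. *Size of the benchmark: if $p\ge C$, then*
$$\mathcal R(A,\theta)\ge\frac{p\,\|\theta\|^2}{Cn\max(1,\|A\|^2)} .$$

Suppose that $\theta$ is the sum of a vector in $\ker A$ and of $(A^\top A)^{\beta/2}w$, with $\|w\|\le1$ and $\beta>0$. Then $\varepsilon\le\tau+\tau^{2\beta}$. So one estimator is asymptotically exactly minimax over every rotation-invariant class of such pairs, whichever of the operator and the signal is smoother.

Suppose in addition that $p\asymp n$, $\|\theta\|\asymp1$ and $\|A\|^2=o(n^{c_0\min(1,2\beta)})$. Items 1 and 3, with $\tau=n^{-c_0}$, then give
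$$\mathbb E\|\hat\theta-\theta\|^2\big/\mathcal R(A,\theta)\to1 .$$
This includes cases in which the risk tends to zero.

The term $\nu((0,\tau])$ cannot be dropped for any estimator. Take $p=q=\sigma=1$ and $A=a_0/\sqrt n$, with $a_0$ a large constant. Then $\mathcal R(A,0)=0$, and $\mathcal R(A,1)$ is small, as the estimator $\operatorname{sign}(\hat AZ)$ shows. The laws under $\theta=0$ and $\theta=1$ are contiguous, so no estimator attains both benchmarks.

## 3 Exact risk and choice of regularization

### 3.1 Limiting risk

Let $n\to\infty$, with $p/n\to a>0$, $q/n\to a'>0$, $\sigma>0$ fixed, $\|A\|$ bounded and $\|\theta\|\le1$. Assume that $n^{-1}\sum_{i\le p}\delta_{s_i}\to\mu$ and $\nu_n\to\nu$ weakly, and that
$$\lim_{\tau\downarrow0}\limsup_n\nu_n((0,\tau])=0 .$$
By Dozier and Silverstein (2007a), $g_1$ and $g_2$ converge in probability to deterministic Stieltjes transforms, which are determined by
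$$g_2=\int\frac{\omega_1\,d\mu(s)}{\omega_1\omega_2-s^2},\qquad g_1=g_2+\frac{a'-a}{\zeta}.$$
In this section $g_i$ and $\omega_i$ denote the limits.

**Proposition 3.1.** *The functions*
$$\mathcal C_\infty=\int\frac{s^2\,d\nu(s)}{\omega_1\omega_2-s^2},\qquad\mathcal B_\infty=\omega_2\,\mathcal C_\infty+\sigma^2g_1$$
*are the transforms $\int(\zeta-x)^{-1}$ of a signed measure $\mathsf C$ and a positive measure $\mathsf B$. Moreover, $d\mathsf C=f_*\,d\mathsf B$ for some $f_*\in L^2(\mathsf B)$. Both $\mathcal R(A,\theta)$ and the risk of $\hat\theta$ with $\eta=n^{-1/10}$ converge to*
$$r_*=\nu(\mathbb R)-\int f_*^2\,d\mathsf B .$$
*For a bounded continuous odd $f$, the loss of $\sum_if(\hat s_i)\langle Z,\hat u_i\rangle\hat v_i$ converges in probability to $r_*+\int(f-f_*)^2d\mathsf B$.*

*Proof.* Let $\Omega=\operatorname{diag}(\omega_1I_q,\omega_2I_p)$, with the limiting $\omega_i$. Then $\|(\Omega-H)^{-1}\|\le1/\operatorname{Im}\zeta$. Apply (A.1) below with $\mathbf b=(\Omega-H)^{-1}\mathbf b'$. It gives
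$$\mathbf a^\top\{G-(\Omega-H)^{-1}\}\mathbf b'\to0$$
in probability, for bounded nonrandom $\mathbf a,\mathbf b'$. Since $\xi$ is independent of $G$, it follows that $\mathcal C\to\mathcal C_\infty$ and $\mathcal B\to\mathcal B_\infty$, and that $\mathbf t^\top G\mathbf t$ converges.

So the $2\times2$ spectral measure of $(\mathbf t,\mathbf z)$ with respect to $\hat H$ converges weakly to a positive semidefinite measure. This gives the existence of $f_*\in L^2(\mathsf B)$ and the formula for a fixed filter.

For fixed $\eta$, bounded convergence gives $\mathbb EQ\to Q_\eta$, where
$$Q_\eta=\int_{|x|\le1/\eta}\frac{(\mathsf C*\varphi_\eta)^2}{\mathsf B*\varphi_\eta+\eta}.$$
The Cauchy–Schwarz inequality gives $Q_\eta\le\int f_*^2d\mathsf B$. For every continuous $f$ with compact support,
$$\liminf_{\eta\downarrow0}Q_\eta\ge2\int f\,d\mathsf C-\int f^2d\mathsf B .$$
Hence $Q_\eta\to\int f_*^2d\mathsf B$ as $\eta\downarrow0$.

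Theorem 2.2 and Lemma A.3 give $|\mathcal R-(\|\theta\|^2-\mathbb EQ)|\le C\varepsilon$. Take $\eta=\tau^{500}$, let $n\to\infty$, and then let $\tau\downarrow0$. This shows $\mathcal R\to r_*$. The claim for $\hat\theta$ follows from item 1 of Theorem 2.2. ∎

### 3.2 Isotropic signal and ridge penalty

Let $\nu=R^2\mu/a$. Then $\mathcal C_\infty=R^2(\omega_2g_2/a-1)$. The functions $g_i$ extend continuously to $\mathbb R\setminus\{0\}$ (Dozier and Silverstein, 2007b). Where the limiting spectral density is positive, taking imaginary parts gives
$$f_*=\frac{d}{d^2+a(\sigma^2/R^2+\kappa)},\qquad d(x)=x-\operatorname{Re}(g_1+g_2),\qquad\kappa(x)=1-\frac{|g_2|^2}{a}.$$
Here $d$ is the optimal matrix denoiser of Troiani et al. (2022). The numbers $d_j,\kappa_j$ of Section 2.2 are discretized versions of $d,\kappa$.

So the optimal rule is ridge regression applied to the denoised operator, with a penalty that varies along the spectrum. If $A$ has i.i.d. $N(0,t/n)$ entries, then $d(x)=tx/(1+t)$ and $\kappa=t/(1+t)$. In that case a rescaled ridge estimator is optimal.

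### 3.3 Low-rank operator

Let $a=a'=1$, $\mu=\delta_0$ and $\nu=\delta_s$ with $s>0$. Then $\omega_1=\omega_2=\omega$, where $\omega+1/\omega=\zeta$. Substituting $\omega=e^{i\phi}$ on the bulk, and taking residues at the outliers when $s>1$, gives
$$f_*(x)=\frac{x}{\sigma^2(x_*^2-x^2)},\qquad x_*^2=\Bigl(s+\frac1s\Bigr)^2+\frac{1+s^2}{\sigma^2}.$$
Consequently,
$$r_*=1-\frac{\mathcal C_\infty(x_*)}{\sigma^2}=1-\frac{s^2}{\sigma^2\{\omega(x_*)^2-s^2\}}.$$
The ratio $f_*(x)/x$ is positive and strictly increasing on $(0,2]$. For a Tikhonov filter $\alpha x/(x^2+\lambda)$ with $\alpha,\lambda\ge0$, this ratio is nonincreasing. By Proposition 3.1, no penalty and no rescaling make Tikhonov regularization optimal here.

## A Resolvent tools

Condition $(\tau)$ is assumed from now on. In particular, $n^{-1/2}\le\eta^5$ and $K\le1/\eta$. Put $\Omega=\operatorname{diag}(\omega_1I_q,\omega_2I_p)$, with the random $\omega_i$ of Section 2.1. For $\mathbf y\in\mathbb C^{q+p}$, define
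$$\|\mathbf y\|_\zeta^2=-\pi^{-1}\operatorname{Im}(\mathbf y^*G\mathbf y)=\mathbf y^*\varphi_{\operatorname{Im}\zeta}(\operatorname{Re}\zeta-\hat H)\,\mathbf y .$$
The matrix of this form is real and positive semidefinite, so $\|\operatorname{Re}\mathbf y\|_\zeta\le\|\mathbf y\|_\zeta$. We write $\|\mathbf y\|_x$ when $\zeta=x+i\eta$. Then $\int\|\mathbf y\|_x^2\,dx=\|\mathbf y\|^2$. The eigenvalues of $\hat H$ are denoted by $\lambda_k$, and $t_k,z_k$ are the coordinates of $\mathbf t,\mathbf z$ in its eigenbasis.

**Lemma A.1.** *Let $\operatorname{Im}\zeta\ge\eta$ and $|\zeta|\le2/\eta$. For nonrandom $\mathbf a,\mathbf b$,*
$$\bigl\|\mathbf a^\top\{G(\Omega-H)-I\}\mathbf b\bigr\|_{L^2}\le Cn^{-1/2}\eta^{-2}\|\mathbf a\|\,\|\mathbf b\|.\tag{A.1}$$
*For a nonrandom real $\mathbf y$ supported in one of the two blocks,*
$$\mathbb E\,\Bigl|\pi\|(\Omega-H)\mathbf y\|_\zeta^2-\mathbf y^\top(\operatorname{Im}\Omega)\mathbf y\Bigr|\le C\eta^2\|\mathbf y\|^2.\tag{A.2}$$

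*Proof.* We have $G(\Omega-H)-I=G\{\hat H-H-\operatorname{diag}(g_2I_q,g_1I_p)\}$. By linearity and symmetry, it suffices to treat real unit vectors with $\mathbf b=(0,v)$.

Let $w=Wv\sim N(0,I_q)$, and condition on $W(I-vv^\top)$. Put $F_i=n^{-1/2}(G\mathbf a)_i$ for $i\le q$. The quantity in (A.1) equals $\sum_iw_iF_i-g_1\mathbf a^\top G\mathbf b$, and
$$\partial F_i/\partial w_j=n^{-1}\{G_{ij}\,\mathbf a^\top G\mathbf b+(G\mathbf b)_i(G\mathbf a)_j\}.$$
Therefore
$$|\operatorname{div}F-g_1\mathbf a^\top G\mathbf b|\le n^{-1}\eta^{-2},\qquad\|F\|\le n^{-1/2}\eta^{-1},\qquad\|\nabla F\|_{\rm Fr}\le2n^{-1/2}\eta^{-2}.$$
The second-order Stein inequality (Bellec and Zhang, 2021) states that
$$\mathbb E\Bigl|\sum_iw_iF_i-\operatorname{div}F\Bigr|^2\le\mathbb E\|F\|^2+\mathbb E\|\nabla F\|_{\rm Fr}^2 .$$
This proves (A.1).

For (A.2), put $\mathbf y'=(\Omega-H)\mathbf y$. Then
$$\mathbf y'^*G\mathbf y'=\mathbf y'^*\mathbf y+\mathbf y'^*\{G(\Omega-H)-I\}\mathbf y .$$
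The first term has imaginary part $-\mathbf y^\top(\operatorname{Im}\Omega)\mathbf y$. Also $\mathbf y'=\omega_i\mathbf y-H\mathbf y$ with $|\omega_i|\le3/\eta$. Apply (A.1) with $\mathbf a=\mathbf y$ and with $\mathbf a=H\mathbf y$. ∎

Call the sets $[-x_0,x_0]$, $I_j$ and $-I_j$ for $j\ge1$ *cells*. Let $\epsilon_k$ be the integral of $\varphi_\eta(x-\lambda_k)$ outside the cell containing $\lambda_k$.

**Lemma A.2.** *If the base point in (2.2) is a function of $\hat A$, the average over $u$ satisfies $\mathbb E_u\epsilon_k\le C\sqrt{\eta/h}\le C\tau^{100}$.*

*Proof.* Two points $x,\lambda$ lie in different cells with probability at most $\min(1,2|x-\lambda|/h)\le\sqrt{2|x-\lambda|/h}$. Integrate against $\varphi_\eta(x-\lambda)$. ∎

For $f$ supported in $[-1/\eta,1/\eta]$, define
$$J(f)=\int\|\mathbf t-f(x)\mathbf z\|_x^2\,dx+\eta\int f^2=\|\theta\|^2-2\int fc+\int f^2(b+\eta).$$
The minimum of $J$ is $\|\theta\|^2-Q$. In particular, $Q\le1$.

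**Lemma A.3.** *With $D=\int_{|x|\le1/\eta}(\hat c-c)^2/(b+\eta)$,*
$$\|\hat\theta-\theta\|^2\le\|\theta\|^2-Q+D,\qquad\mathbb ED+\mathbb E|\hat Q-Q|\le C\tau .$$

*Proof.* Since $\hat f$ is odd, $(0,\hat\theta)=(\hat f*\varphi_\eta)(\hat H)\mathbf z$. Jensen's inequality in each coordinate gives
$$\|\hat\theta-\theta\|^2\le\sum_k\int\{t_k-\hat f(x)z_k\}^2\varphi_\eta(x-\lambda_k)\,dx\le J(\hat f)=\|\theta\|^2-Q+D .$$
Next,
$$\omega_2(\mathcal C-\hat{\mathcal C})=\mathbf z^\top\{G(\Omega-H)-I\}\mathbf t-\bigl(\sigma n^{-1/2}Z^\top G_{11}\xi-\sigma^2g_1\bigr).$$
Bound the first term by (A.1), conditionally on $\xi$. Given $W$, the second term is a centred Gaussian polynomial of degree two, with $L^2$ norm at most $CK^2n^{-1/2}\eta^{-1}$. As $|\omega_2|\ge\eta$, we get $\mathbb E|\mathcal C-\hat{\mathcal C}|^2\le CK^4n^{-1}\eta^{-6}$.

Hence $\mathbb ED\le CK^4n^{-1}\eta^{-8}\le CK^4\eta^2$. Finally, $|\hat Q^{1/2}-Q^{1/2}|\le D^{1/2}$. ∎

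## B Approximate symmetry of the likelihood

In this appendix $h\in(0,1]$ is arbitrary, and $\|\cdot\|_*$ is the nuclear norm. The first lemma concerns spherical integrals of compressed matrices. Its bound does not depend on the dimension.

**Lemma B.1.** *Let $Y,Y'$ be $q\times p$ matrices with the same singular values, with $\|Y\|\le R$ and $\|Y-Y'\|\le h\le R$. Let $F_\perp,E_\perp$ have orthonormal columns spanning subspaces of $\mathbb R^q,\mathbb R^p$ of codimension at most $k$. Let $\psi$ be convex, invariant under left and right orthogonal multiplication, and $\Lambda$-Lipschitz in the nuclear norm. Then*
$$|\psi(F_\perp^\top YE_\perp)-\psi(F_\perp^\top Y'E_\perp)|\le16\Lambda k\sqrt{hR}.$$

*Proof.* Let $s,s'$ be the decreasing singular values of the two compressions. Put $N_x(s)=\sum_i(s_i-x)_+$ and $\delta=16k\sqrt{hR}$. We first show that
$$|N_x(s)-N_x(s')|\le\delta\qquad\text{for all }x\ge0.\tag{B.1}$$

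Let $X,X'$ be the symmetric dilations of $Y,Y'$, and let $\Pi=\operatorname{diag}(F_\perp F_\perp^\top,E_\perp E_\perp^\top)$. For a function $\phi$, put
$$\mathcal D_\phi(X)=\operatorname{tr}\phi(\Pi X\Pi)-\operatorname{tr}\phi(X).$$
Take $\phi=(\cdot-x)_+$. Since $X,X'$ are isospectral, the difference in (B.1) equals $\mathcal D_\phi(X)-\mathcal D_\phi(X')$.

Let $\phi_\rho$ be the convolution of $\phi$ with the $N(0,\rho^2)$ density. The function $\phi_\rho-\phi$ has total variation at most $\rho$, and $\Pi X\Pi-X$ has rank at most $4k$. Eigenvalue interlacing gives $|\mathcal D_{\phi_\rho}-\mathcal D_\phi|\le4k\rho$.

The gradient of $\mathcal D_{\phi_\rho}$ at $X$ is $\Pi\phi_\rho'(\Pi X\Pi)\Pi-\phi_\rho'(X)$. The Fourier representation of the Gaussian density $\phi_\rho''$, together with $\|e^{itX_1}-e^{itX_2}\|_*\le|t|\,\|X_1-X_2\|_*$, gives
$$\|\phi_\rho'(X_1)-\phi_\rho'(X_2)\|_*\le\rho^{-1}\|X_1-X_2\|_* .$$
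Also $0\le\phi_\rho'\le1$, and $\|\Pi X_1\Pi-X_1\|_*\le4k\|X_1\|$ for every $X_1$. On the segment from $X$ to $X'$, the gradient therefore has nuclear norm at most $4k(1+R/\rho)$. Consequently,
$$|\mathcal D_\phi(X)-\mathcal D_\phi(X')|\le8k\rho+4kh(1+R/\rho).$$
The choice $\rho=\sqrt{hR}$ gives (B.1).

Now $\sum_{i\le j}s_i=\min_{x\ge0}\{jx+N_x(s)\}$. So (B.1) shows that $s$ is weakly majorized by $s''=s'+(\delta,0,\dots,0)$. Hence $s$ lies in the convex hull of the signed permutations of $s''$ (Marshall et al., 2011). Viewing $\psi$ as a function of the singular values, we get $\psi(s)\le\psi(s'')\le\psi(s')+\Lambda\delta$. Exchanging $s$ and $s'$ completes the proof. ∎

Let $\Gamma(\hat A)$ be a measurable family of closed subgroups of $O(q)\times O(p)$. Given a law $\mathbb P$ of $(\hat A,Z,\theta)$, let $\mathbb P^\sharp$ be the law of $(\hat A,UZ,V\theta)$, where $(U,V)$ is Haar distributed on $\Gamma(\hat A)$. If $\mathbb M=\mathbb M^\sharp$, the chain rule with respect to the $\Gamma$-orbit gives
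$$\mathrm{KL}(\mathbb P\|\mathbb M)=\mathrm{KL}(\mathbb P\|\mathbb P^\sharp)+\mathrm{KL}(\mathbb P^\sharp\|\mathbb M).\tag{B.2}$$

**Proposition B.2.** *Let $(A,\theta)$ be uniformly distributed on an orbit with $\|A\|\le K$, and let $\mathbb P$ be the resulting law of $(\hat A,Z,\theta)$. Suppose that $\Gamma$ is trivial off $\mathcal G$, and that $\|U^\top\hat AV-\hat A\|\le h$ for all $(U,V)\in\Gamma(\hat A)$. Then*
$$\mathrm{KL}(\mathbb P\|\mathbb P^\sharp)\le CK^2h^{1/4}n .$$
*By convexity, the same bound holds for mixtures of such orbits.*

*Proof.* We first split off a block of small dimension that carries the signal. Fix a representative $(A,\theta)$, and divide $(0,K]$ into $k=\lceil h^{-1/4}\rceil$ equal intervals. For each interval, project $\theta$ onto the corresponding right singular subspace of $A$. If the projection is nonzero, normalize it to a unit vector $e_j$, and write $Ae_j=a_jf_j$ with $\|f_j\|=1$ and $a_j>0$.

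Then $A^\top f_j=a_je_j+\Delta_j$, where $\Delta_j\perp e_j$ lies in the same singular subspace. With $\pi_i=\langle e_j,v_i\rangle^2$, we have $a_j^2=\sum_i\pi_is_i^2$, and so
$$\|\Delta_j\|^2=a_j^{-2}\sum_i\pi_i(s_i-a_j)^2(s_i+a_j)^2\le4(K/k)^2 .$$

Let $F$ have columns $f_j$. Let $E$ have columns $e_j$ and, if it is nonzero, the normalized projection of $\theta$ on $\ker A$. Put $A^\circ=A-\sum_jf_j\Delta_j^\top$. Then
$$A^\circ=FTE^\top+F_\perp A_\perp E_\perp^\top,\qquad\theta=E\vartheta,\qquad A^\circ\theta=A\theta,\qquad\|A-A^\circ\|_{\rm Fr}^2\le4K^2/k .$$
Here $F_\perp,E_\perp$ span the orthogonal complements, $T$ has at most $k$ nonzero entries $a_j$, and $\|A_\perp\|\le K$.

Let $\mathbb P_\circ$ be the law generated by the orbit of $(A^\circ,\theta)$. Using the same Haar rotations for both orbits gives
$$\mathrm{KL}(\mathbb P\|\mathbb P_\circ)\le2nK^2/k .$$

Under $\mathbb P_\circ$, the rotated frames, again denoted by $F,E$, are uniform. Given them, the block $A_\perp$ is Haar rotated on both sides. Conditionally on $\hat A$, the density of $(Z,F,E)$ with respect to Lebesgue and uniform measures is therefore proportional to
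$$\exp\Bigl\{n\langle F^\top\hat AE,T\rangle+\psi(F_\perp^\top\hat AE_\perp)-\frac n{2\sigma^2}\|Z-FT\vartheta\|^2\Bigr\},$$
where $\psi(Y)=\log\mathbb E\exp\{n\langle Y,U'A_\perp V'^\top\rangle\}$ with Haar $U',V'$. The function $\psi$ is convex, invariant, and $nK$-Lipschitz in the nuclear norm.

Replace $(Z,F,E)$ by $(UZ,UF,VE)$, with $(U,V)\in\Gamma$. The last term in the exponent does not change. In the other two terms, $\hat A$ is replaced by $U^\top\hat AV$. The first term changes by at most $nkKh$, and Lemma B.1 controls the second. So the log-density changes by at most $\Lambda_0=CnkK^{3/2}\sqrt h$.

Averaging over $\Gamma$ gives $d\mathbb P_\circ/d\mathbb P_\circ^\sharp\le e^{\Lambda_0}$. By (B.2),
$$\mathrm{KL}(\mathbb P\|\mathbb P^\sharp)\le\mathrm{KL}(\mathbb P\|\mathbb P_\circ^\sharp)\le\mathrm{KL}(\mathbb P\|\mathbb P_\circ)+\Lambda_0\le CK^2h^{1/4}n .\qquad∎$$

We return to $h=\tau^{300}$ and apply the proposition conditionally on $u$. The *window group* rotates $\hat U_j$ and $\hat V_j$ by the same matrix $O_j\in O(q_j)$, separately for each $j\ge1$. It changes $\hat A$ by at most $h$ in operator norm. Rotating $\hat U_0$ alone, or $\hat V_0$ alone, changes $\hat A$ by at most $2x_0$.

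## C Proof of Theorem 2.1

**Symmetrization.** By invariance, the divergence in item 1 depends on $\theta$ only through $R=\|\theta\|$. We may assume $R>0$ and take $\theta$ uniform on the sphere of radius $R$, independent of $A$. Let $\mathbb P,\mathbb P'$ be the joint laws in (1.1) and (2.3).

On $\mathcal G$, let $\Gamma$ be the window group together with all rotations $O_0$ of $\hat U_0$. The law $\mathbb P'$ is $\Gamma$-invariant. By (B.2) and Proposition B.2,
$$\mathrm{KL}(\mathbb P\|\mathbb P')\le C\tau^{73}n+\mathrm{KL}(\mathbb P^\sharp\|\mathbb P').$$

Let $(z^\sharp,\theta^\sharp)$ be the randomly rotated pair $(A\theta,\theta)$. We construct $z'$ whose conditional law, given $(\hat A,u,\theta^\sharp)$, is $N(\bar A\theta^\sharp,R^2S/n)$. Adding the image noise to both vectors and using convexity gives
$$\mathrm{KL}(\mathbb P^\sharp\|\mathbb P')\le\frac n{2\sigma^2}\,\mathbb E\|z^\sharp-z'\|^2.\tag{C.1}$$
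Off $\mathcal G$ we take $z'=0$. This contributes at most $K^2e^{-n/2}$ to the expectation.

**Coupling.** Condition on $(A,\hat A,u)$, and assume that $\mathcal G$ holds. For nonempty windows, put $d_0^*=0$ and
$$d_j^*=\frac{\operatorname{tr}(\hat U_j^\top A\hat V_j)}{q_j},\qquad M_j=\hat U_j^\top A-d_j^*\hat V_j^\top,\qquad\kappa_j^*=\frac{n\|M_j\|_{\rm Fr}^2}{pq_j}.$$
For $j=0$, terms containing $d_0^*$ or $d_0$ are omitted. We have $|d_j^*|\le K$, $\|M_j\|\le2K$ and $\kappa_j^*\le K^2n/p\le K^3$.

Write $\theta_j=\hat V_j^\top\theta$ and $r_j=M_j\theta$, so that $\hat U_j^\top A\theta=d_j^*\theta_j+r_j$. The variance bound for quadratic forms on the sphere gives
$$\mathbb E\,\bigl|\|r_j\|^2-R^2\kappa_j^*q_j/n\bigr|\le CK^2p^{-1/2}.$$

For $j\ge1$, split $r_j=r_j^\parallel+r_j^\perp$ along and across $e=\theta_j/\|\theta_j\|$. For $j=0$, put $r_0^\perp=r_0$ and $r_0^\parallel=0$. We have
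$$\langle r_j,e\rangle=\|\theta_j\|\,e^\top M_j\hat V_je+e^\top M_j(I-\hat V_j\hat V_j^\top)\theta .$$
The direction $e$ is uniform and independent of $\|\theta_j\|$ and of the other components of $\theta$. Also $\operatorname{tr}(M_j\hat V_j)=0$. So the two terms have second moments at most $(q_j/p)\cdot CK^2/q_j$ and $CK^2/p$. Hence $\mathbb E\|r_j^\parallel\|^2\le CK^2/p$.

Given $\theta$ and $\theta^\sharp$, the vectors $O_jr_j^\perp$ are independent. Each is uniform on a sphere in the complement of $\theta_j^\sharp=O_j\theta_j$, or in $\mathbb R^{q_0}$ when $j=0$. Realize its direction as that of the projection, on the same subspace, of an independent vector $N_j\sim N(0,I_{q_j})$. Use $(\sqrt x-\sqrt y)^2\le|x-y|$ and $\mathbb E(\chi_d-\sqrt d)^2\le2$ to get
$$\mathbb E\bigl\|O_jr_j-R\sqrt{\kappa_j^*/n}\,N_j\bigr\|^2\le CK^2p^{-1/2}.$$

Define $\hat U_j^\top z'=d_j\theta_j^\sharp+R\sqrt{\kappa_j/n}\,N_j$, and put
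$$c_j^*=d_j^*q_j/p,\qquad b_j^*=\|\hat U_j^\top A\|_{\rm Fr}^2/p .$$
Then $\kappa_j^*=nb_j^*/q_j-nd_j^{*2}/p$. Clipping does not increase the errors, so
$$\frac{q_j}p(d_j-d_j^*)^2+\frac{q_j}n|\kappa_j-\kappa_j^*|\le4K|c_j-c_j^*|\,\mathbf 1\{j\ge1\}+|b_j-b_j^*| .\tag{C.2}$$
There are at most $4K/h$ nonempty windows. The conditional expectation of $\|z^\sharp-z'\|^2$ is therefore at most $CK^3/(h\sqrt p)$ plus $C$ times the sum over $j$ of the right side of (C.2).

**Estimation of the traces.** Put $\mathcal C^*=p^{-1}\operatorname{tr}(G_{21}A)$ and $\mathcal B^*=p^{-1}\operatorname{tr}(A^\top G_{11}A)$. These are Stieltjes transforms of measures on the points $\lambda_k$, with total variation at most $K$ and $K^2$. The first measure is odd and gives mass $c_j^*/2$ to $I_j$ for $j\ge1$. The second is even and gives mass $b_j^*$ to $I_j\cup(-I_j)$. By Lemma A.2, replacing $c_j^*,b_j^*$ by $2\int_{I_j}[\mathcal C^*]$ and $2\int_{I_j}[\mathcal B^*]$ changes the sum of (C.2) by at most $CK^2\tau^{100}$ in expectation.

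Apply (A.1) with $\mathbf b=(0,e_i)$, first with $\mathbf a=\mathbf b$ and then with $\mathbf a=(Ae_i,0)$. Averaging over an orthonormal basis $(e_i)$ of $\mathbb R^p$ gives
$$\mathbb E|\mathcal C^*-\mathcal C_0|+\mathbb E|\mathcal B^*-\omega_2\mathcal C_0|\le C\eta^2,\qquad\zeta=x+i\eta,\quad|x|\le4K .$$
All nonempty windows lie in $[0,4K]$. Integrating over this interval and collecting terms, we obtain $\mathbb E\|z^\sharp-z'\|^2\le C\tau^{98}$. Together with (C.1), this proves item 1.

**Consequences.** Talagrand's (1996) inequality states that $W_2^2(\mathbb M,\mathbb N)\le2\|\Sigma\|\,\mathrm{KL}(\mathbb M\|\mathbb N)$ for a Gaussian law $\mathbb N$ with covariance $\Sigma$. Here $\|\Sigma\|\le2K^3/n$. So $Z$ and $Z'$ can be coupled, given $(\hat A,u,\theta)$, with
$$\mathbb E\|Z-Z'\|^2\le C\tau^{17}.$$
Item 2 follows.

For item 3, let $\mathsf h$ denote differential entropy. Then
$$I(t)=I(\theta;Y_t)+\mathsf h(Z\mid\hat A,u,Y_t)-\mathsf h(Z\mid\hat A,u,\theta),$$
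and the same formula holds for $I'(t)$ with $Z'$. We use Propositions 1 and 2 of Polyanskiy and Wu (2016). If $X$ and $X'$ each contain an independent additive $N(0,s^2I)$ component, then
$$|\mathsf h(X)-\mathsf h(X')|\le Cs^{-2}\bigl(\|X\|_{L^2}+\|X'\|_{L^2}\bigr)W_2(X,X').$$
Apply this conditionally, with $s^2=\sigma^2/n$, and then use the Cauchy–Schwarz inequality. Since $\mathbb E\|Z\|^2+\mathbb E\|Z'\|^2\le CK^3$, we get $|I(t)-I'(t)|\le C\tau^5n$.

Finally, $dI/dt=nm(t)/2$ (Guo et al., 2005), and the same holds in the reduced model. Both $m$ and $m'$ are nonincreasing. Comparing the increments of $I$ and $I'$ over $[t,t+\tau^2]$ gives the two remaining inequalities. ∎

## D Proof of Theorem 2.2

Give $(A,\theta)$ the uniform prior on its orbit. The laws of $Q$ and $\hat Q$ are constant on the orbit. The main step is to show that every estimator satisfies
$$\mathbb E\|\tilde\theta-\theta\|^2\ge\|\theta\|^2-\mathbb E\hat Q-C\varepsilon.\tag{D.1}$$

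### D.1 Reduction and choice of windows

Let $\theta_{\ker}$ be the projection of $\theta$ on $\ker A$. Changing its sign preserves both the prior and the data. So removing it lowers each side of (D.1) by exactly $\|\theta_{\ker}\|^2$. We may therefore assume that $\theta\perp\ker A$ and, after projecting, that $\|\tilde\theta\|\le1$. By Lemma A.3, it suffices to prove (D.1) with $Q$ in place of $\hat Q$.

Split $\theta=\theta^0+\theta^1$, where $\theta^0$ corresponds to the singular values of $A$ in $(0,\tau]$. Then $\|\theta^0\|^2\le\varepsilon$, and
$$\theta^1=A^\top w,\qquad w=A\theta',\qquad\|w\|\le K,\qquad\|\theta'\|\le K^2 .$$
Lemma A.1 is applied below conditionally on $(A,\theta)$. Fix
$$y_1=\tau^{28},\qquad y_2=\tau^{30},\qquad\omega_*=\tau^{33},\qquad L=\tau^{-70},\qquad M=\tau^{-37}.$$

Call the spectrum *thick* if at least $\tau^3n$ of the $p$ vectors $\hat v_i$ have singular value at most $y_1$, and *thin* otherwise. In (2.2), use the base point $y_1$ in the thick case and $y_2$ in the thin case. Put $\theta_j=\hat V_j^\top\theta$ and $Z_j=\hat U_j^\top Z$.

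A window $j\ge1$ is *good* if $\|\theta_j\|^2\le L(q_j-1)_+/n$, and *bad* otherwise. On $\mathcal G$,
$$\sum_{j\text{ bad}}q_j\le n/L+4K/h\le Cn/L.\tag{D.2}$$
Let $\alpha_j=\langle\theta_j,Z_j\rangle/\|Z_j\|^2$, with $\alpha_j=0$ for empty windows. On $\mathcal G$, define
$$r^{(0)}=\mathbf 1\{\text{thick}\}\,\hat V_0\theta_0,\qquad r^{(1)}=\sum_{j\text{ good}}\hat V_j(\theta_j-\alpha_jZ_j),\qquad r=r^{(0)}+r^{(1)}.$$
Off $\mathcal G$, set these vectors to zero.

### D.2 The residual cannot be predicted

The vector $r$ is an orthogonal projection of $\theta$. Hence
$$\|\tilde\theta-\theta\|^2\ge\|r\|^2-2\langle\tilde\theta,r\rangle .$$

Let $\Gamma$ be the window group on $\mathcal G$. Under $\mathbb P^\sharp$, the conditional law of $\theta$ given $(\hat A,Z)$ is invariant under the rotations $O_j$ that fix $Z_j$. These rotations preserve goodness. They make the vectors $\theta_j-\alpha_jZ_j$ conditionally independent and uniform on spheres in spaces of dimension $q_j-1$.

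A uniform vector $X$ on the sphere of radius $\rho$ in $\mathbb R^d$ satisfies $\mathbb Ee^{\langle y,X\rangle}\le e^{\|y\|^2\rho^2/(2d)}$. By the definition of a good window, for $\lambda>0$,
$$\mathbb E^\sharp\exp\{\lambda\langle\tilde\theta,r^{(1)}\rangle\}\le\exp\{\lambda^2L/(2n)\}.$$
Apply the entropy inequality $\mathbb E\Phi\le\mathrm{KL}(\mathbb P\|\mathbb P^\sharp)+\log\mathbb E^\sharp e^\Phi$, and optimize over $\lambda$. Proposition B.2 gives
$$\mathbb E\langle\tilde\theta,r^{(1)}\rangle\le\{2L\,\mathrm{KL}(\mathbb P\|\mathbb P^\sharp)/n\}^{1/2}\le CK\sqrt L\,h^{1/8}\le C\tau .$$

For $r^{(0)}$, use the group of rotations of $\hat V_0$ when the spectrum is thick and $\mathcal G$ holds, and the trivial group otherwise. This subspace has dimension at least $\tau^3n$. The same argument applies with $\tau^{-3}$ in place of $L$ and $4y_1$ in place of $h$. It gives the bound $CK\tau^{-3/2}y_1^{1/8}=C\tau$. Thus
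$$\mathbb E\|\tilde\theta-\theta\|^2\ge\mathbb E\|r\|^2-C\tau.\tag{D.3}$$

### D.3 A filter that leaves only the residual

Since $\|\theta\|^2-Q=\min J$, it remains to find $f$ with $\mathbb E\,\mathbf 1_{\mathcal G}J(f)\le\mathbb E\|r\|^2+C\varepsilon$. This $f$ may depend on $\theta$. All quantities below are taken on $\mathcal G$. Let $\mathcal S$ be the union of $I_j\cup(-I_j)$ over the bad windows, and define
$$f(x)=\begin{cases}0,&|x|\le x_0,\\ \pm\alpha_j\mathbf 1\{|\alpha_j|\le M\},&x\in\pm I_j,\ j\text{ good},\\ \operatorname{Re}(1/\omega_2)\,\mathbf 1\{|\omega_2|\ge\omega_*\},&x\in\mathcal S,\end{cases}$$
where $\omega_2=\omega_2(x+i\eta)$. Then $|f|\le M$, and $f$ vanishes outside $[-4K,4K]$. So $\eta\int f^2\le C\tau$.

**Good windows.** Outside $\mathcal S$, the function $f$ is constant on cells. The eigenvectors of $\hat H$ for $\pm\hat s_i\ne0$ are $(\hat u_i,\pm\hat v_i)/\sqrt2$. Hence
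$$\int_{\mathcal S^c}\|\mathbf t-f\mathbf z\|_x^2\,dx\le\|r\|^2+\mathbf 1\{\text{thin}\}\|\theta_0\|^2+\sum_{j\text{ good}}\|\theta_j\|^2\mathbf 1\{|\alpha_j|>M\}+2\sum_k(t_k^2+M^2z_k^2)\epsilon_k .\tag{D.4}$$
By Lemma A.2, the last sum has expectation at most $CM^2K^2\tau^{100}\le C\tau$.

On a good window, $|\alpha_j|>M$ implies $\|Z_j\|^2\le Lq_j/(nM^2)$. Goodness does not depend on $\xi$. Given everything except $\xi$, the vector $Z_j$ is Gaussian with covariance $\sigma^2I/n$. Put $t=L/(\sigma M)^2\le\tau^2$. By Anderson's inequality and the Chernoff bound, the probability of this event is at most
$$\mathbb P(\chi^2_{q_j}\le tq_j)\le(te^{1-t})^{q_j/2}\le C\tau .$$
So the third term in (D.4) has expectation at most $C\tau$.

**The thin zero window.** Here $x_0\le2y_2$. Take $\zeta=iy_2$, at which $\omega_1$ is purely imaginary. The real part of $(\Omega-H)(w,0)=(\omega_1w,-\theta^1)$ is then $-(0,\theta^1)$. Since $\varphi_{y_2}\ge1/(5\pi y_2)$ on $[-2y_2,2y_2]$,
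$$\|\hat V_0^\top\theta^1\|^2\le5\pi y_2\,\|(\Omega-H)(w,0)\|_\zeta^2 .$$
In the thin case,
$$y_2\operatorname{Im}\omega_1=y_2^2+\frac1n\sum_{i\le p}\frac{y_2^2}{y_2^2+\hat s_i^2}\le y_2^2+\tau^3+\frac{y_2^2}{y_1^2}\le3\tau^3 .$$
By (A.2) and $\|w\|\le K$, the second term in (D.4) has expectation at most $2\|\theta^0\|^2+CK^2\tau^3\le C\varepsilon$.

**Bad windows.** Put
$$\rho(x)=\pi^{-1}\operatorname{Im}(\omega_1+\omega_2)=\frac{2\eta}\pi+\frac1n\sum_k\varphi_\eta(x-\lambda_k).$$
By (D.2) and Lemma A.2,
$$\mathbb E\int_{\mathcal S}\rho\le C(K\eta+1/L+\tau^{100})\le C\tau^{70}.\tag{D.5}$$

By (A.2), there is a random function $e(x)\ge0$, with $\mathbb Ee(x)\le C\eta$ for $|x|\le4K$, such that
$$\|(\Omega-H)\mathbf y\|_x^2\le\{\rho(x)+e(x)\}\|\mathbf y\|^2\qquad\text{for }\mathbf y\in\{\mathbf t,\ (w,0),\ (0,\theta')\}.$$
We may also require $\|(n^{-1/2}\xi,0)\|_x^2\le\rho(x)+e(x)$. Indeed, given $W$, this quadratic form has mean at most $\rho(x)$ and standard deviation at most $Cn^{-1/2}\eta^{-1}$.

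Let $x\in\mathcal S$ and suppose first that $|\omega_2|\ge\omega_*$. The vector $\mathbf t-f\mathbf z$ is the real part of $\mathbf t-\mathbf z/\omega_2$, and
$$\omega_2\mathbf t-\mathbf z=(\Omega-H)\mathbf t-\sigma(n^{-1/2}\xi,0).$$
Therefore $\|\mathbf t-f\mathbf z\|_x^2\le C\tau^{-68}(\rho+e)$.

Now suppose that $|\omega_2|<\omega_*$, so that $f(x)=0$. Since $|x|\ge y_2$, (2.1) gives $|\omega_1|\le2/y_2$. Direct multiplication verifies the identity
$$(0,\theta^1)=\omega_1\omega_2\,(0,\theta')-(\Omega-H)(w,0)-\omega_1(\Omega-H)(0,\theta').$$
It follows that
$$\|\mathbf t\|_x^2\le C\bigl\{\|(0,\theta^0)\|_x^2+\tau^6\|(0,\theta')\|_x^2+\tau^{-64}(\rho+e)\bigr\}.$$

Integrate both bounds over $\mathcal S$ and use (D.5):
$$\mathbb E\int_{\mathcal S}\|\mathbf t-f\mathbf z\|_x^2\,dx\le C\bigl\{\|\theta^0\|^2+\tau^6K^4+\tau^{-68}(\tau^{70}+K\eta)\bigr\}\le C\varepsilon .$$
Together with (D.4), this proves $\mathbb E\,\mathbf 1_{\mathcal G}J(f)\le\mathbb E\|r\|^2+C\varepsilon$. The complement of $\mathcal G$ contributes at most $e^{-n/2}$ to $\mathbb E(\|\theta\|^2-Q)$. Combining with (D.3) gives (D.1).

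### D.4 Conclusion

The minimax risk is at least the Bayes risk, so $\mathcal R\ge\|\theta\|^2-\mathbb E\hat Q-C\varepsilon$. The estimator $\hat\theta$ is equivariant, so its risk is at least $\mathcal R$. Put
$$X=\|\hat\theta-\theta\|^2-(\|\theta\|^2-\hat Q).$$
Lemma A.3 gives $\mathbb EX_+\le C\tau$, and the preceding bounds give $\mathbb EX\ge-C\varepsilon$. Items 1 and 2 follow.

For item 3, assume $\theta\ne0$ and put $K_0=\max(1,\|A\|)$. Choose $e^{p/C}$ unit vectors orthogonal to $\theta$ that are $1/2$-separated. Let $V_j$ be the planar rotation that turns $\theta$ by an angle $\phi\le1$ towards the $j$th of them.

The pairs $(AV_j^\top,V_j\theta)$ belong to the orbit, and their signals are separated by $\phi\|\theta\|/C$. They all have the image $A\theta$. The divergence of each from $(A,\theta)$ is
$$\frac n2\|A(V_j^\top-I)\|_{\rm Fr}^2\le nK_0^2\phi^2 .$$
Fano's inequality, with $\phi^2$ a small absolute multiple of $p/(nK_0^2)$, proves item 3. ∎
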